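\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cl}{\text{\copyright}}

\begin{document}

\title[Asymptotics of Continued Fractions from One Inequality]
{Asymptotics and Sequential Closures of Continued Fractions from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{limit periodic continued fractions, Poincar\'e-type recurrences,
sequential closures, infinite products}
\subjclass[2020]{Primary: 40A15, 30B70. Secondary: 39A06, 40A20.}

\begin{abstract}
Bowman and Mc Laughlin found one formula for the subsequential limits of
every $l_1$ limit $1$-periodic continued fraction of elliptic or loxodromic
type. Their proof uses matrix products for the first type and several
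theorems from the literature for the second. We derive the whole theorem,
error terms included, from one elementary inequality for a scalar
recurrence. No convergence theorem for continued fractions, recurrences or
matrix products is assumed. The same estimate also gives their perturbation
result for products in a Banach algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $|q|<1$ and suppose that
\[
Y_n=(1+q^n)Y_{n-1}-Y_{n-2}.
\]
This recurrence belongs to Ramanujan's continued fraction with three limits
\cite{ABSYZ}. With $\alpha=e^{\pi i/3}$ and $\beta=e^{-\pi i/3}$ it can be
written in two ways:
\begin{align*}
Y_n-\beta Y_{n-1}&=\alpha(Y_{n-1}-\beta Y_{n-2})+q^nY_{n-1},\\
Y_n-\alpha Y_{n-1}&=\beta(Y_{n-1}-\alpha Y_{n-2})+q^nY_{n-1}.
\end{align*}
Each step rotates the two differences and then disturbs them by $O(|q|^n)$
times the larger of the two. The disturbances are summable, so $Y_n$
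approaches a combination of $\alpha^n$ and $\beta^n$. The number three
appears because $\alpha/\beta$ is a cube root of unity.

We show that this observation is enough to prove the main theorem of Bowman
and Mc Laughlin \cite[Theorem 7]{BM}. That theorem describes the continued
fraction
\begin{equation}\label{cf}
\mathop{\pmb{K}}_{n=1}^{\infty}\frac{-\alpha\beta+q_n}{\alpha+\beta+p_n}
=\cfrac{-\alpha\beta+q_1}{\alpha+\beta+p_1+
\cfrac{-\alpha\beta+q_2}{\alpha+\beta+p_2+\cdots}}\,,
\end{equation}
in which all quantities are complex and
\begin{equation}\label{hyp}
\alpha\neq\beta,\qquad \sum_{n\ge1}(|p_n|+|q_n|)<\infty.
\end{equation}
The fraction is called {\it elliptic} if $|\alpha|=|\beta|$ and
{\it loxodromic} otherwise. Since it need not converge, its value is
replaced in \cite{BM} by the following set.

{\bf Definition.} The {\it sequential closure} $\cl(x_n)$ of a sequence
$\{x_n\}$ in a metric space consists of all its subsequential limits.

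The proof in \cite{BM} has five cases. The elliptic ones rest on a
perturbation theorem for matrix products, itself deduced from Wedderburn's
theorem. The loxodromic ones quote a theorem of Kooman \cite{K} on bases of
solutions, the Poincar\'e--Perron theorem, and two results from \cite{LW} on
the convergence of classical and modified approximants. Here all of these
are replaced by inequality \eqref{key}, whose proof takes one paragraph.

Section 2 proves that inequality. Section 3 states the theorem, deduces it,
and compares the argument with earlier work. Section 4, which is not needed
for the main theorem, treats products in Banach algebras.

{\bf Remarks and notation:}

(i) The sphere $\Chat$ carries the chordal metric. We write $x_n\asymp y_n$
when the distance from $x_n$ to $y_n$ tends to $0$. In that case
$\cl(x_n)=\cl(y_n)$.

(ii) For $\lambda\in\Chat$ put $\mathbb{T}_\lambda=\cl(\lambda^n)$. This is
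$\{0\}$ for $|\lambda|<1$ and $\{\infty\}$ for $|\lambda|>1$. For
$|\lambda|=1$ it is a finite group of roots of unity or the whole unit
circle.

(iii) In sections 2 and 3 we assume \eqref{hyp} and put
\[
\varepsilon_n=\max\Big(\sum_{k>n}|p_k|,\ \sum_{k>n}|q_k|\Big).
\]

\section{An inequality for perturbed recurrences}

A {\it solution} will mean a complex sequence $\{Y_n\}_{n\ge-1}$ with
\begin{equation}\label{rec}
Y_n=(\alpha+\beta+p_n)Y_{n-1}+(-\alpha\beta+q_n)Y_{n-2},\qquad n\ge1.
\end{equation}
In this section $|\beta|\le|\alpha|=1$, and $\beta=0$ is allowed. Given a
solution, put
\[
u_n=Y_n-\beta Y_{n-1},\qquad v_n=\alpha Y_{n-1}-Y_n,\qquad
s_n=\max(|u_n|,|v_n|),
\]
so that
\begin{equation}\label{back}
(\alpha-\beta)Y_n=\alpha u_n+\beta v_n,\qquad
(\alpha-\beta)Y_{n-1}=u_n+v_n.
\end{equation}

\begin{proposition}\label{P}
The sequence $s_n$ is bounded. There is a constant $C$, the same for all
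solutions, such that for $n>m\ge0$,
\begin{equation}\label{key}
\max\big(|u_n-\alpha^{n-m}u_m|,\ |v_n-\beta^{n-m}v_m|\big)
\le C\varepsilon_ms_m.
\end{equation}
\end{proposition}

The factor $\varepsilon_m$ in \eqref{key} makes limits exist. The factor
$s_m$ lets us show that they are not zero.

\begin{corollary}\label{C}
For every solution the limit $A(Y)=\lim\alpha^{-n}u_n$ exists.

{\rm(i)} If $|\beta|=1$, then $B(Y)=\lim\beta^{-n}v_n$ exists too, and
\[
(\alpha-\beta)Y_n=A(Y)\alpha^{n+1}+B(Y)\beta^{n+1}+O(\varepsilon_n).
\]

{\rm(ii)} If $|\beta|<1$, then $(\alpha-\beta)Y_n=A(Y)\alpha^{n+1}+o(1)$.

{\rm(iii)} If $C\varepsilon_m<1$ and $Y_{m-1}=0\neq Y_m$, then $A(Y)\neq0$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{P}]
Let $e_n=p_nY_{n-1}+q_nY_{n-2}$. Then \eqref{rec} reads
\begin{equation}\label{split}
u_n=\alpha u_{n-1}+e_n,\qquad v_n=\beta v_{n-1}-e_n.
\end{equation}
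By \eqref{back}, $|e_n|\le\delta_ns_{n-1}$, where
$\delta_n=2(|p_n|+|q_n|)/|\alpha-\beta|$. Hence
$s_n\le(1+\delta_n)s_{n-1}$. With $K=\prod_{k\ge1}(1+\delta_k)<\infty$, this
gives
\begin{equation}\label{gron}
s_n\le Ks_m\quad(n\ge m),\qquad\text{and so}\qquad
\sum_{k>m}|e_k|\le Ks_m\sum_{k>m}\delta_k.
\end{equation}
Iterating \eqref{split} shows that the left side of \eqref{key} is at most
$\sum_{k>m}|e_k|$. Thus $C=4K/|\alpha-\beta|$ will do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Since $\varepsilon_ms_m\to0$, the sequence $\alpha^{-n}u_n$ is Cauchy by
\eqref{key}, and its limit satisfies
\begin{equation}\label{lim}
|A(Y)\alpha^m-u_m|\le C\varepsilon_ms_m.
\end{equation}
If $|\beta|=1$, the same reasoning applies to $\beta^{-n}v_n$. If
$|\beta|<1$, then \eqref{key} gives $\limsup|v_n|\le C\varepsilon_ms_m$ for
every $m$, so $v_n\to0$. Substitution in \eqref{back} proves (i) and (ii).
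In (iii) we have $s_m=|u_m|>0$, so \eqref{lim} rules out $A(Y)=0$.
\end{proof}

\section{Elliptic and loxodromic continued fractions}

The numerators $P_n$ and denominators $Q_n$ of \eqref{cf} are the solutions
with $P_{-1}=Q_0=1$ and $P_0=Q_{-1}=0$. The approximants are $f_n=P_n/Q_n$.
Induction on \eqref{rec} gives the usual determinant formula
\begin{equation}\label{det}
P_nQ_{n-1}-P_{n-1}Q_n=-\prod_{k=1}^n(\alpha\beta-q_k).
\end{equation}
As in \cite{BM}, at most one partial numerator is allowed to vanish. If
$q_N=\alpha\beta$, the fraction {\it terminates at $N$}, and $f_n$ means
$f_{N-1}$ for $n\ge N$.

\begin{theorem}[Bowman and Mc Laughlin]\label{T}
Assume \eqref{hyp}, and put $\lambda=\alpha/\beta\in\Chat$,
\begin{align*}
a&=\lim_{n\to\infty}\alpha^{-n}(P_n-\beta P_{n-1}),&
b&=-\lim_{n\to\infty}\beta^{-n}(P_n-\alpha P_{n-1}),\\
c&=\lim_{n\to\infty}\alpha^{-n}(Q_n-\beta Q_{n-1}),&
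d&=-\lim_{n\to\infty}\beta^{-n}(Q_n-\alpha Q_{n-1}),
\end{align*}
and $h(z)=(az+b)/(cz+d)$.

{\rm(i)} The limits $a,c$ exist if $|\alpha|\ge|\beta|$, and $b,d$ exist if
$|\alpha|\le|\beta|$. If $|\alpha|=|\beta|$, then
$b(\alpha,\beta)=-a(\beta,\alpha)$ and $d(\alpha,\beta)=-c(\beta,\alpha)$.

{\rm(ii)} The sequential closure of \eqref{cf} is
\[
\cl(f_n)=h(\mathbb{T}_\lambda).
\]
Here $h(\infty)=a/c$ and $h(0)=b/d$, whether or not the other two limits
exist. If the fraction terminates at $N$, the numerator and denominator on
the right are $P_{N-1}$ and $Q_{N-1}$ times a common factor, which is to be
cancelled.

{\rm(iii)} If $|\alpha|=|\beta|$, then
\begin{equation}\label{deth}
ad-bc=(\beta-\alpha)\prod_{n=1}^\infty\Big(1-\frac{q_n}{\alpha\beta}\Big).
\end{equation}
If also the fraction does not terminate, then $f_n\asymp h(\lambda^{n+1})$.

{\rm(iv)} Let $|\alpha|=|\beta|$. Suppose that $|c|\neq|d|$, or that
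$\lambda$ is a root of unity of order $m$ and $c\alpha^n+d\beta^n\ne0$ for
$0\le n<m$. Then
\[
|f_n-h(\lambda^{n+1})|=O(\varepsilon_n).
\]

{\rm(v)} If $|\alpha|=|\beta|=1$, then
\[
P_n=\frac{a\alpha^{n+1}+b\beta^{n+1}}{\alpha-\beta}+O(\varepsilon_n),\qquad
Q_n=\frac{c\alpha^{n+1}+d\beta^{n+1}}{\alpha-\beta}+O(\varepsilon_n).
\]
\end{theorem}

{\bf Remark.} The wording differs from \cite{BM} in two places. First, the
exponents in (v) are printed there as $n$, although the proof there obtains
$n+1$. The case $p_n=q_n=0$, where $c=1$, $d=-1$ and
$Q_n=(\alpha^{n+1}-\beta^{n+1})/(\alpha-\beta)$, shows that $n+1$ is right.
Second, the cancellation in (ii) is made in the proof in \cite{BM}. It
belongs in the statement, because the common factor can vanish. For example,
take $\alpha=2$, $\beta=1$, $q_1=2$, $p_1=-2$, and all other $p_n,q_n$ zero.
Then $P_n=0$ and $Q_n=1$ for $n\ge0$, so $a=c=0$.

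\begin{proof}[Proof of Theorem \ref{T}]
Interchanging $\alpha$ and $\beta$ leaves \eqref{cf} unchanged and turns
$(a,b,c,d)$ into $(-b,-a,-d,-c)$. This is the symmetry in (i). It replaces
$\lambda$ by $1/\lambda$ and $h(z)$ by $h(1/z)$, so we may assume
$|\beta|\le|\alpha|$. Now divide $\alpha,\beta,p_n$ by $r=|\alpha|$, and
$q_n$ by $r^2$. This divides $P_n$ by $r^{n+1}$ and $Q_n$ by $r^n$. Hence it
divides $f_n,a,b$ by $r$, fixes $c,d,\lambda$, and changes $\varepsilon_n$
by a bounded factor. So we may also assume $|\alpha|=1$.

By definition $a=A(P)$, $b=B(P)$, $c=A(Q)$ and $d=B(Q)$. Thus (i) and (v)
are contained in Corollary \ref{C}.

Suppose $|\beta|<1$ and the fraction does not terminate. By Corollary
\ref{C}(ii),
\[
(\alpha-\beta)\alpha^{-n-1}(P_n,Q_n)\to(a,c).
\]
Fix $m$ with $C\varepsilon_m<1$. The solution $Y_n=Q_{m-1}P_n-P_{m-1}Q_n$
has $Y_{m-1}=0$, and $Y_m\ne0$ by \eqref{det}. So Corollary \ref{C}(iii)
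gives $Q_{m-1}a-P_{m-1}c\neq0$. Therefore $(a,c)\neq(0,0)$ and $f_n\to a/c$
in $\Chat$, which is (ii).

Suppose $|\beta|=1$. Multiplying out the definitions gives
\[
ad-bc=(\alpha-\beta)\lim_{n\to\infty}
(\alpha\beta)^{-n}(P_nQ_{n-1}-P_{n-1}Q_n),
\]
so \eqref{deth} follows from \eqref{det}. By (v),
\begin{equation}\label{vec}
(\alpha-\beta)\beta^{-n-1}(P_n,Q_n)
=(a\lambda^{n+1}+b,\ c\lambda^{n+1}+d)+O(\varepsilon_n).
\end{equation}
Under the hypotheses of (iv), $|c\lambda^{n+1}+d|$ is either at least
$\big||c|-|d|\big|>0$, or periodic and never zero. Dividing the first
coordinate of \eqref{vec} by the second then proves (iv). If the fraction
does not terminate, then $ad-bc\neq0$ by \eqref{deth} and \eqref{hyp}. The
main term of \eqref{vec} then stays in a compact subset of
$\mathbb{C}^2\setminus\{0\}$, near which $(x,y)\mapsto x/y\in\Chat$ is
uniformly continuous. Hence $f_n\asymp h(\lambda^{n+1})$. This completes
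(iii), and it gives (ii) because $h$ is a homeomorphism of $\Chat$.

It remains to prove (ii) when the fraction terminates at $N$. By
\eqref{det}, $(P_{N-1},Q_{N-1})\ne(0,0)$, so some solution has $Y_{N-1}=1$.
As $Y_{N-2}$ drops out of \eqref{rec} at $n=N$, induction gives
\[
(P_n,Q_n)=Y_n\,(P_{N-1},Q_{N-1}),\qquad n\ge N-1.
\]
Thus $(a,c)=A(Y)(P_{N-1},Q_{N-1})$, and for $|\beta|=1$ also
$(b,d)=B(Y)(P_{N-1},Q_{N-1})$. The common factor is $A(Y)$ if $|\beta|<1$
and $A(Y)z+B(Y)$ if $|\beta|=1$. Cancelling it leaves $f_{N-1}$.
\end{proof}

{\bf Remark.} Two further facts about terminating fractions are obtained in
the course of the proof in \cite{BM}. Both follow from \eqref{key}. For the
solution $Y$ just used we have $s_m>0$ for $m\ge N$, since otherwise running
\eqref{rec} backwards would give $Y_{N-1}=0$. If $|\beta|=1$, the factor
$A(Y)z+B(Y)$ is therefore not identically zero: if it were, letting
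$n\to\infty$ in \eqref{key} would give $s_m\le C\varepsilon_ms_m$ for all
$m$. If $|\beta|<1$, then $Y_n\neq0$, and so $P_n/Q_n$ is defined, for all
large $n$. Indeed, a sufficiently late zero forces $A(Y)\ne0$ by Corollary
\ref{C}(iii), and then Corollary \ref{C}(ii) allows only finitely many
zeros.

\subsection{Related work}

Theorem \ref{T}, and the use of the differences $u_n$ and $v_n$ to define
$h$, are due to Bowman and Mc Laughlin. They had treated roots of unity in
\cite{BM1} and announced the elliptic case in \cite{BM2}. Lorentzen \cite{L}
had already shown that elliptic fractions satisfying \eqref{hyp} diverge.
Runckel's work \cite{R1,R2} on analytic continued fractions at their line of
divergence is also a close predecessor of the elliptic case.

The tools of section 2 are classical. Iterating \eqref{split} is variation
of constants, and \eqref{gron} is the discrete Gronwall inequality. See
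\cite{At,BL} for perturbation methods of this kind. Starting afresh at an
index beyond which the perturbation is small is also a standard device. It
is used in \cite{BM} to prove that a Wedderburn product is invertible.

The closest argument that we know is that of Janas and Simonov
\cite[Lemmas 4 and 5]{JS}. They too follow an arbitrary solution forward,
for both types at once, using the Neumann series of a Volterra operator and
dominated convergence. Their lemmas require an invertible unperturbed
matrix, which excludes $\beta=0$. They also do not assert that the limit is
non-zero for some solution, and without this one cannot pass from $P_n$ and
$Q_n$ to their quotient in the loxodromic case. Theorems of Levinson type
\cite{BL} supply such a solution by constructing a basis with prescribed
asymptotics.

The simplification here comes from measuring the error against $s_m$. One
estimate then gives the limits, their rate, the decay of $v_n$, and the
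non-vanishing. We never construct a minimal solution, and in the loxodromic
case we never divide by the smaller root, so a zero root needs no separate
treatment.

\section{An application to products in Banach algebras}

The most general result of \cite{BM}, its Theorem 2, also follows from
\eqref{gron}. We keep the conjugation used there, but Wedderburn's expansion
is no longer needed.

\begin{theorem}[Bowman and Mc Laughlin]\label{B}
In a unital Banach algebra $\mathbf{U}$, let $X_n=D_1\cdots D_n$ and
$\Pi_n=M_1\cdots M_n$, with $X_0=\Pi_0=I$. Suppose that each $\Pi_n$ is
invertible, that $\|\Pi_n^{\pm1}\|\le L$, and that
$\varepsilon_n:=\sum_{i>n}\|D_i-M_i\|<\infty$.

{\rm(i)} The sequence $F_n=X_n\Pi_n^{-1}$ has a limit $F$. Both $\|F-F_n\|$
and $\|X_n-F\Pi_n\|$ are $O(\varepsilon_n)$, so $\cl(X_n)=\cl(F\Pi_n)$.

{\rm(ii)} If every $D_i$ is invertible, so is $F$. The converse holds when
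$\dim\mathbf{U}<\infty$.

{\rm(iii)} Suppose $\{F\Pi_n\}$ has compact closure, as it does when
$\dim\mathbf{U}<\infty$. Then for each $j\ge1$ the set
$E=\overline{\{F\Pi_n:n\ge j\}}\cup\{X_n:n\ge j\}$ is compact. Every
continuous map $f$ from $E$ to a metric space satisfies
$f(X_n)\asymp f(F\Pi_n)$, and so $\cl(f(X_n))=\cl(f(F\Pi_n))$.
\end{theorem}

{\bf Remark.} The provisos in (ii) and (iii) are absent from \cite{BM}, but
they cannot simply be dropped. Let $S$ be the unilateral shift, and take
$M_i=I$, $D_1=S^*$, $D_2=S$, and $D_i=I$ for $i>2$. Then $F=I$, while $D_1$
is not invertible. Next let $V$ be the bilateral shift, and take $M_i=V$ and
$D_i=(1+2^{-i})V$. Then $E$ is infinite and discrete, and a continuous $f$
may equal $0$ at every $X_n$ and $1$ at every $F\Pi_n$.

\begin{proof}[Proof of Theorem \ref{B}]
For any $Z\in\mathbf{U}$, the sequence $G_n=ZF_n$ satisfies
\[
G_n=G_{n-1}+e_n,\qquad e_n=G_{n-1}\Pi_{n-1}(D_n-M_n)\Pi_n^{-1}.
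\]
With $s_n=\|G_n\|$ and $\delta_n=L^2\|D_n-M_n\|$ we have
$\|e_n\|\le\delta_ns_{n-1}$, so \eqref{gron} holds as before. Hence $G_n$ is
bounded, and $\|G_n-G_m\|\le C\varepsilon_m\|G_m\|$ for $n>m$, with
$C=KL^2$. Taking $Z=I$ proves (i).

If the $D_i$ are invertible, take $Z=F_m^{-1}$. Then
$\|F_m^{-1}F-I\|\le C\varepsilon_m\|I\|<1$ for large $m$, so $F$ is
invertible. Conversely, if $F$ is invertible, so are $F_n$ and $X_n$ for
large $n$. In finite dimensions the factors of an invertible product are
invertible. This proves (ii).

In (iii), $E$ consists of a compact set and a sequence whose distance from
that set tends to $0$. So $E$ is compact, $f$ is uniformly continuous, and
the conclusion follows from (i).
\end{proof}

\section{Conclusion}

The elliptic and loxodromic cases, which share a formula in \cite{BM}, also
share a proof. Analytically they differ only in whether the term
$\beta^{n-m}v_m$ of \eqref{key} rotates or dies out. The constant in
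\eqref{key} is unbounded as $\beta\to\alpha$, so the parabolic case, which
Theorem \ref{T} excludes, would need a different estimate.

\end{document}
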